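\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{asump}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Nb}{\mathsf{N}_\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pv}{\operatorname{p.v.}}
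\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Homogenization of bubble dimers in the double-negative regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dilute cluster of $N$ bubble dimers, driven near the anti-resonance of one dimer, was predicted to have negative effective mass density and negative effective bulk modulus in [H.~Ammari, B.~Fitzpatrick, H.~Lee, S.~Yu and H.~Zhang, Quart. Appl. Math., 77 (2019), 767--791]. The derivation assumed that the field converges, and its justification was left open. We prove a homogenization theorem in the same scaling, for the full transmission problem and for any periodic arrangement of the dimers in a smooth domain. No absorption and no smallness of the coupling are required. The error is $O(N^{-1/3}\log N)$ in $L^\beta$ of the frequency detuning, for every $\beta<1$. With weak absorption, convergence holds at every admissible detuning. The effective density contains a local field correction that is absent from the formal theory, and we give an arrangement with an explicit double-negative band. We also prove that the effective medium is not determined by the macroscopic distribution of positions and orientations, and that without absorption the convergence need not be uniform in the frequency.
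\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020).} 35B27, 35J05, 35P25.

\smallskip
\noindent\textbf{Keywords.} bubble dimer, Minnaert resonance, homogenization, local field correction, double-negative metamaterial.

\section{Introduction}

Sound is refracted negatively by a medium whose mass density and bulk modulus are both negative. Such behavior can be sought in composites whose constituents resonate at wavelengths far larger than their size. Air bubbles in a liquid are among the simplest constituents of this kind, and a bubble near its Minnaert resonance scatters as a strong monopole \cite{AFGLZ}. Ammari and Zhang \cite{AZ} proved that a dilute cloud of bubbles can produce a negative effective bulk modulus. Other regimes were treated in \cite{ACCS}, and random distributions in \cite{FA}. In these theories the resonators act as monopoles, and the effective density is that of the liquid.

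A negative density calls for a dipolar resonance, which can be created by pairing the resonators \cite{Kaina,Lanoy}. Ammari, Fitzpatrick, Lee, Yu and Zhang \cite{source} showed that a dimer of identical bubbles has a monopolar resonance and a dipolar one, the anti-resonance. They then considered $N$ dimers of size $s\sim1/N$ at a frequency $\omega_0+as^2$, where $\omega_0$ is the limiting anti-resonance. Assuming that the field converges in $C^{1,\alpha}$ away from the dimers, they derived an equation $\nabla\cdot M_1\nabla u+M_2u=0$ in which both coefficients can be negative. They posed its rigorous justification as an open problem. The derivation is also described in the survey \cite{survey}, and we know of no later proof.

Rigorous results on negative coefficients exist for other microstructures. Chen and Lipton \cite{CL} construct double-negative Bloch waves in infinite crystals with high-dielectric and plasmonic phases. Lamacz and Schweizer \cite{LS} obtain a negative index for Maxwell's equations from conducting rings and wires. The work closest to ours is that of Cao, Ghandriche and Sini \cite{CGS} on a cubic array of resonant dielectric particles. They obtain a permeability with a Clausius--Mossotti correction, which may be negative, while the permittivity is unchanged. For clusters of hybrid electromagnetic dimers, the same authors \cite{CGS2} prove a point scatterer approximation under smallness conditions, and defer homogenization to future work.

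In this paper we solve the problem of \cite{source} for periodic arrangements. There are two obstacles. First, the dimers are a distance $\eps\sim N^{-1/3}$ apart and carry dipole moments of order $\eps^3$. Each of them therefore changes the pressure gradient at its neighbors by an amount of order one, which the formal derivation neglects. Second, the cluster has microscopic resonances, and these can lie in the band where the density is negative. At real frequencies one cannot count on a uniform bound for the solution operator.

Our main result, Theorem \ref{thm:main}, shows that the field nevertheless converges, with
$$
M_1=I+\mathbf d\,(\lambda I-\Gamma)^{-1}\mathbf d^T .
$$
Here $\lambda$ is an affine function of the detuning $a$, the columns of $\mathbf d$ are the orientations of the dimers in one cell, and $\Gamma$ is a matrix of lattice sums of the kind that goes back to Lorentz \cite{Milton}. The formula of \cite{source} is the one obtained by omitting $\Gamma$. Without absorption, the error is $O(\eps|\log\eps|)$ in $L^\beta(da)$ for every $\beta<1$. With absorption $\Im a>0$, it is $O(\eps|\log\eps|/\Im a)$ at each detuning. For three orthogonal dimers per cell, suitably placed, we find $M_1=\frac{3\lambda+2}{3\lambda-1}I$. For large enough $sN$, the medium is then double-negative for $-2/3<\lambda<1/3$; the theorem covers this band except for the value $\lambda=-1/6$, where $M_1=-I$. We also prove that some hypothesis on the local arrangement is necessary, and that the average over $a$ cannot be replaced by a supremum. We do not identify the effective medium of a random arrangement.

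The proof replaces the missing uniform bound by a consequence of passivity. The diagonal matrix elements of the solution operator have imaginary part of one sign when $\Im a\ge0$. By a classical argument of Kolmogorov, their fractional moments on the real axis are then controlled by their value at one complex point. This use of fractional moments is borrowed from localization theory \cite{AM}. Resolvent bounds valid outside small sets of frequencies also appear, for high-frequency scattering, in \cite{LSW}.

Section \ref{sec:pre} collects preliminary material, and Section \ref{sec:dimer} analyzes one dimer near the anti-resonance. In Section \ref{sec:approx} we prove a point scatterer approximation and a stability estimate for the cluster; neither uses periodicity. Section \ref{sec:homo} contains the homogenization theorem and the double-negative medium. Section \ref{sec:ill} illustrates by examples the role of the local arrangement and of the microscopic resonances.

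\section{Preliminaries}\label{sec:pre}

\subsection{Layer potentials}

Let $G(x,k)=-e^{ik|x|}/(4\pi|x|)$, and let $D\subset\R^3$ be a smooth bounded open set with connected exterior. We write $\la\cdot,\cdot\ra$ for the \emph{bilinear} pairing of $H^{1/2}(\p D)$ and $H^{-1/2}(\p D)$, in either order. Symmetry of operators refers to this pairing, and an operator is called real if it commutes with complex conjugation.

The single layer potential is $\Scal_D^k[\psi](x)=\la G(x-\cdot,k),\psi\ra$. Its normal derivative jumps by $\psi$ across $\p D$. As a map from $H^{-1/2}(\p D)$ to $H^{1/2}(\p D)$ it is symmetric, entire in $k$, and invertible at $k=0$. Moreover,
\begin{equation}\label{Sexp}
\Scal_D^k[\psi]=\Scal_D^0[\psi]-\frac{ik}{4\pi}\la\psi,1\ra+k^2\Scal^{(2)}[\psi]+O(k^3)\|\psi\|,
\end{equation}
with $\Scal^{(2)}$ real and symmetric. If $\Re k>0$ and $\Im k\ge0$, then
\begin{equation}\label{Spos}
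-\Im\la\Scal_D^k[\psi],\bar\psi\ra\ge0,\quad\text{with equality only if }\Scal_D^k[\psi]=0\text{ on }\p D.
\end{equation}
Indeed, for $\Im k>0$ Green's formula shows that the left side is $\Im(k^2)\|\Scal_D^k[\psi]\|^2_{L^2(\R^3)}$. For real $k$ it is $k$ times the squared norm of the far field pattern, and Rellich's lemma applies \cite{CK}.

We denote by $\Ncal_D^k$ the interior Dirichlet-to-Neumann map of $\Delta+k^2$. It is symmetric and holomorphic in $k^2$ near $0$.

\subsection{Capacitance coefficients}

From now on $D=D_1\cup D_2$. Here $D_1$ is a smooth bounded domain of volume one with connected boundary, $\overline{D_1}\subset\{x_1>0\}$, and $D_2=-D_1$. This includes the two balls of \cite{source}. Let $\chi_j$ be the indicator function of $\p D_j$, and set
$$
\psi_j=(\Scal_D^0)^{-1}[\chi_j],\qquad C_{ij}=-\la\psi_i,\chi_j\ra,\qquad \psi_\pm=\psi_1\pm\psi_2,\qquad C_\pm=C_{11}\pm C_{12}.
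$$
The matrix $(C_{ij})$ is symmetric and positive definite, with $C_{11}=C_{22}$ and $C_{12}<0$. Hence $0<C_+<C_-$ and $\la\psi_-,1\ra=0$. By the maximum principle, $\psi_-\le0$ on $\p D_1$ and $\psi_-\ge0$ on $\p D_2$, so $\int_{\p D}y_1\psi_-<0$. We may therefore define $P>0$, a unit vector $d$ and a density $\psi_0$ by
$$
\int_{\p D}y\,\psi_-(y)\,d\sigma(y)=Pd,\qquad \psi_0=\psi_-/P .
$$

\subsection{Functions with positive imaginary part}

Fix $a_0\in\R$, $r>0$ and $0<\beta<1$. Let $\D_r=\{|a-a_0|<r\}$ and $\D_r^+=\D_r\cap\{\Im a>0\}$. For a function $E$ on $\overline{\D_r^+}$, put
$$
\Nb(E)=\int_{a_0-r}^{a_0+r}|E(a)|^\beta da+\sup_{a\in\D_r^+}\big(\Im a\,|E(a)|\big)^\beta .
$$
Since $\beta<1$, the inequality $|E|\le\sum_m|E_m|$ implies $\Nb(E)\le\sum_m\Nb(E_m)$. The next lemma is a local form of Kolmogorov's estimate.

\begin{lemma}\label{lem:kol}
Let $F$ be holomorphic near $\overline{\D^+_{2r}}$, with $\Im F\ge0$ on $\overline{\D^+_{2r}}$. Then $\Nb(F)\le C|F(a_0+ir)|^\beta$, where $C$ depends only on $r$ and $\beta$.
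\end{lemma}

\begin{proof}
By adding a small imaginary constant we may assume $\Im F>0$. Let $\phi$ map $\D_{2r}^+$ conformally onto the unit disc, with $\phi(a_0+ir)=0$. It extends conformally across the open diameter. Hence $|\phi'|\ge c$ on $[a_0-r,a_0+r]$, and $1-|\phi(a)|\ge c\Im a$ on $\D_r^+$.

The function $h=-iF\circ\phi^{-1}$ is continuous on the closed disc and has positive real part. Thus $\Re h^\beta\ge\cos(\beta\pi/2)|h|^\beta$, and the mean value property gives $\int_{|\zeta|=1}|h|^\beta\le C|h(0)|^\beta$. The Herglotz representation gives $|h(\zeta)|\le C|h(0)|/(1-|\zeta|)$. These two bounds prove the lemma.
\end{proof}

\section{A dimer near the anti-resonance}\label{sec:dimer}

Let $(\rho,\kappa)$ and $(\rho_b,\kappa_b)$ be the density and bulk modulus of the liquid and of the gas. The sound speeds $v=\sqrt{\kappa/\rho}$ and $v_b=\sqrt{\kappa_b/\rho_b}$ are fixed. We set $k=\omega/v$, $k_b=\omega/v_b$ and $\delta=\rho_b/\rho$. For dimers of size $s\ll1$ we use the scaling of \cite{source}.

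\begin{asump}\label{as:freq}
$\delta=\mu^2s^2$ and $\omega=\omega_0+as^2$, where $\mu>0$ is fixed, $\omega_0=\mu v_b\sqrt{C_-}$, and $a$ stays in a bounded subset of $\C$.
\end{asump}

Real $a$ is the lossless case, and $\Im a>0$ describes weak absorption. We write $k_0=\omega_0/v$. After rescaling the dimer to unit size, the relevant operators are
$$
Q=\delta^{-1}\Ncal_D^{sk_b}-\Ncal_D^{sk},\qquad L=Q^{-1}-\Scal_D^{sk},\qquad \Pi\varphi=\sum_{j=1}^2\la\varphi,\chi_j\ra\chi_j .
$$
A formulation of the bubble problem through Dirichlet-to-Neumann maps is also used in \cite{MPS}.

\begin{lemma}\label{lem:Q}
For small $s$, the operator $Q:H^{1/2}(\p D)\to H^{-1/2}(\p D)$ is invertible. Its inverse is symmetric, holomorphic in $a$, and real for real $a$. There is a real symmetric operator $Q_2$, independent of $s$ and $a$, such that
\begin{equation}\label{Qexp}
Q^{-1}=-\frac{\Pi}{C_-}+s^2\Big(Q_2+\frac{2a}{C_-\omega_0}\Pi\Big)+O(s^4).
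\end{equation}
If $\Im a\ge0$, then $\Im\la Q^{-1}\varphi,\bar\varphi\ra\ge0$ for all $\varphi$.
\end{lemma}

\begin{proof}
Expansion in Neumann eigenfunctions gives $(\Ncal_D^\zeta)^{-1}=-\zeta^{-2}\Pi+\mathcal R(\zeta^2)$, with $\mathcal R$ holomorphic near $0$. Hence
$$
A:=\delta(\Ncal_D^{sk_b})^{-1}=-\mu^2v_b^2\omega^{-2}\Pi+\mu^2s^2\mathcal R(s^2k_b^2).
$$
Since $\Pi\Ncal_D^0=0$, we have $A\Ncal_D^{sk}=O(s^2)$. So $Q^{-1}=(I-A\Ncal_D^{sk})^{-1}A$ exists and is holomorphic in $(s^2,\omega)$ near $(0,\omega_0)$. It is real for real arguments, and equals $-\mu^2v_b^2\omega^{-2}\Pi$ at $s=0$. Taylor's formula gives \eqref{Qexp}.

Let $h=Q^{-1}\varphi$. Let $w_b$ and $w$ solve the Helmholtz equations in $D$ with wavenumbers $sk_b$ and $sk$ and boundary value $h$. The difference $w-w_b$ vanishes on $\p D$ and satisfies $(\Delta+s^2k^2)(w-w_b)=s^2(k_b^2-k^2)w_b$. Therefore $\|w\|_{L^2}\le C\|w_b\|_{L^2}$. By Green's formula,
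$$
\Im\la Q^{-1}\varphi,\bar\varphi\ra=-\Im\la Qh,\bar h\ra=s^2\Im(\omega^2)\big(\delta^{-1}v_b^{-2}\|w_b\|_{L^2}^2-v^{-2}\|w\|_{L^2}^2\big),
$$
which is nonnegative for small $s$.
\end{proof}

Put $L_0=-\Pi/C_--\Scal_D^0$, $L_2=Q_2-k_0^2\Scal^{(2)}$, and $H_\perp=\{\eta\in H^{-1/2}(\p D):\la\eta,\chi_1-\chi_2\ra=0\}$. Then $H^{-1/2}(\p D)=\C\psi_0\oplus H_\perp$. Define
\begin{equation}\label{consts}
a_*=-\frac{\omega_0P^2}{4C_-}\la L_2\psi_0,\psi_0\ra\in\R,\qquad b(a)=\frac{4C_-}{\omega_0P^2}(a-a_*),\qquad \tilde g^0=\frac{2C_+}{1-C_+/C_-}>0 .
\end{equation}

\begin{prop}\label{prop:dimer}
The form $\la L_0\eta,\eta'\ra$ is boundedly invertible on $H_\perp$. There is $\psi_*\in H_\perp$ with $L_0\psi_*=1$ and $\la\psi_*,1\ra=\tilde g^0$. For $X=(p,\eta)\in\C\times H_\perp$, write $|X|^2=|p|^2+\|\eta\|^2$ and $\varphi=s^{-1}p\psi_0+\eta$, and likewise for $X'$. Then
\begin{align}
\la L\varphi,\varphi'\ra&=b(a)pp'+\la L_0\eta,\eta'\ra+O(s)|X||X'|,\label{Lform}\\
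\Im\la Q^{-1}\varphi,\bar\varphi\ra&=\Im b(a)\,|p|^2+O(s)|X|^2.\label{Qform}
\end{align}
\end{prop}

\begin{proof}
The operator $L_0$ is symmetric and Fredholm of index zero. If $L_0\varphi=0$, then $\Scal_D^0[\varphi]$ is a combination of $\chi_1$ and $\chi_2$, so $\varphi$ is a combination of $\psi_+$ and $\psi_-$. Since
$$
L_0\psi_\pm=(C_\pm/C_--1)(\chi_1\pm\chi_2),
$$
the kernel is $\C\psi_0$. This gives the first statement, and the second holds with $\psi_*=-\psi_+/(1-C_+/C_-)$.

By \eqref{Sexp} and \eqref{Qexp},
$$
L=L_0+\frac{isk}{4\pi}\la\cdot,1\ra+s^2\Big(L_2+\frac{2a}{C_-\omega_0}\Pi\Big)+O(s^3).
$$
The first two terms annihilate $\psi_0$, and $\la\Pi\psi_0,\psi_0\ra=2C_-^2/P^2$. Hence $L\psi_0=O(s^2)$ and $\la L\psi_0,\psi_0\ra=s^2b(a)+O(s^3)$, which proves \eqref{Lform}. Taking imaginary parts in \eqref{Qexp} gives \eqref{Qform}.
\end{proof}

\begin{remark}
Eliminating $\eta$ in \eqref{Lform} shows that the anti-resonance lies at $a=a_*+O(s)$. In the notation of \cite[Section 5]{source}, $\omega_0=\omega_{M,2}$, $a_*=\mu^3\hat\eta_1$ and $b(a)=-1/\tilde g^1$, while $\tilde g^0$ is the same constant.
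\end{remark}

\section{The point scatterer approximation of the cluster}\label{sec:approx}

Let $\Omega$ be a bounded $C^\infty$ domain with connected exterior, and let $\Omega_\eps=\{x\in\Omega:\dist(x,\p\Omega)>\eps\}$. The bubbles occupy $D^N=\bigcup_{j=1}^N(z_j+sR_jD)$, where the $R_j$ are rotations. The orientation of the $j$th dimer is $d_j^N=R_jd$.

\begin{asump}\label{as:sep}
There are $\Lambda,c>0$ and a length $\eps$ such that $sN=\Lambda$, $c\le N\eps^3\le c^{-1}$, $z_j\in\Omega_\eps$, and $|z_i-z_j|\ge c\eps$ for $i\ne j$.
\end{asump}

Thus $s$ is comparable to $\eps^3$. Throughout, $N$ is large and constants are independent of $N$. For $u^{in}=e^{ik\theta\cdot x}$ with $\theta\in S^2$, and $\Im a\ge0$, the total field is the unique solution of
\begin{equation}\label{scat}
\begin{cases}
(\Delta+k^2)u^N=0\ \text{ in }\R^3\setminus\overline{D^N},\qquad(\Delta+k_b^2)u^N=0\ \text{ in }D^N,\\
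u^N|_+=u^N|_-,\qquad\delta\,\p_\nu u^N|_+=\p_\nu u^N|_-\ \text{ on }\p D^N,\\
u^N-u^{in}\text{ is outgoing.}
\end{cases}
\end{equation}
Set
$$
Q_N=\delta^{-1}\Ncal_{D^N}^{k_b}-\Ncal_{D^N}^k,\qquad \Lcal_a=Q_N^{-1}-\Scal_{D^N}^k .
$$
Suppose that $\Lcal_a\psi=u^{in}$ on $\p D^N$. Then $U=u^{in}+\Scal_{D^N}^k[\psi]$ has trace $Q_N^{-1}\psi$, and
$$
\p_\nu U|_+=\psi+\Ncal_{D^N}^kU=\delta^{-1}\Ncal_{D^N}^{k_b}U.
$$
Therefore $u^N=U$ in the liquid. In the bubbles, $u^N$ is the solution with wavenumber $k_b$ and the same trace.

We describe a density $\psi\in\X:=H^{-1/2}(\p D^N)$ by coordinates $X_j=(p_j,\eta_j)\in\C\times H_\perp$, defined by
$$
\psi(z_j+sR_jy)=s^{-1}\varphi_j(y),\qquad\varphi_j=s^{-1}p_j\psi_0+\eta_j,\qquad q_j=\la\eta_j,1\ra .
$$
We use the norm $\|\psi\|^2=s\sum_j|X_j|^2=\|p\|^2+\|\eta\|^2$, and denote the dual norm on $\X^*=H^{1/2}(\p D^N)$ by $\|\cdot\|_*$. Write $G=G(\cdot,k_0)$. The field of the point scatterers other than the $i$th is
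$$
U_i(x)=s\sum_{j\ne i}\big(q_jG(x-z_j)-p_j\,d_j^N\cdot\nabla G(x-z_j)\big).
$$

\begin{prop}\label{prop:point}
Under Assumptions \ref{as:freq} and \ref{as:sep}, for $\psi,\psi'\in\X$ and $f\in C^2(\overline\Omega)$,
\begin{align}
\la f,\psi\ra&=s\sum_i\big(q_if(z_i)+p_i\,d_i^N\cdot\nabla f(z_i)\big)+O(s)\|f\|_{C^2}\|\psi\|,\label{test}\\
\la\Lcal_a\psi,\psi'\ra&=s\sum_i\Big(b(a)p_ip_i'+\la L_0\eta_i,\eta_i'\ra-q_i'U_i(z_i)-p_i'\,d_i^N\cdot\nabla U_i(z_i)\Big)\notag\\
&\qquad+O(\eps^2)\|\psi\|\|\psi'\|.\label{point}
\end{align}
\end{prop}

\begin{proof}
The $j$th dimer contributes $s\la f(z_j+sR_j\,\cdot),\varphi_j\ra$ to $\la f,\psi\ra$. Recall that $\la\psi_0,1\ra=0$ and $\la\psi_0,y\ra=d$. Taylor's formula gives
\begin{equation}\label{taylor}
\la f(z_j+sR_j\,\cdot),\varphi_j\ra=q_jf(z_j)+p_j\,d_j^N\cdot\nabla f(z_j)+O(s)|X_j|\,\|f\|_{C^2(B(z_j,Cs))},
\end{equation}
and \eqref{test} follows.

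The diagonal terms of $\la\Lcal_a\psi,\psi'\ra$ are $s\la L\varphi_i,\varphi_i'\ra$, to which \eqref{Lform} applies. For $i\ne j$, apply \eqref{taylor} to $G(x-y,k)$ in both variables, and replace $k$ by $k_0=k+O(s^2)$. The error in the $(i,j)$ term is at most $Cs^3|z_i-z_j|^{-4}|X_i'||X_j|$. By the Schur test, these errors define a form of norm at most
$$
Cs^2\max_i\sum_{j\ne i}|z_i-z_j|^{-4}\le Cs^2\eps^{-4}\le C\eps^2.\qedhere
$$
\end{proof}

Since $s\sum_{j\ne i}|z_i-z_j|^{-2}\le C$, the Schur test also shows that the terms of \eqref{point} coupling $p$ with $\eta$ are uniformly bounded.

We next invert the part of \eqref{point} that involves only $\eta$. For use in Section \ref{sec:ill} we include a parameter $t\in\C$. Let
$$
G_t(x)=-\frac{\cos k_0|x|+t\sin k_0|x|}{4\pi|x|},\qquad
\mathcal C_t(\eta,\eta')=s\sum_i\Big(\la L_0\eta_i,\eta_i'\ra-q_i'\,s\sum_{j\ne i}G_t(z_i-z_j)q_j\Big).
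$$
The choice $t=\sqrt{-1}$ gives $G_t=G$.

\begin{lemma}\label{lem:mono}
Consider a sequence of configurations for which $s\sum_j\delta_{z_j}$ converges weakly to $V\,dx$. Suppose that the equation
\begin{equation}\label{monoeq}
W=\tilde g^0\,G_t*(VW)
\end{equation}
has no nonzero solution in $C(\overline\Omega)$. Then $\mathcal C_t$ has a uniformly bounded inverse for large $N$. The hypothesis on \eqref{monoeq} always holds for $t=\sqrt{-1}$.
\end{lemma}

\begin{proof}
By Assumption \ref{as:sep}, $V$ is bounded, real and supported in $\overline\Omega$. As $\mathcal C_t$ is symmetric, it suffices to prove that it is uniformly bounded below. If not, there is a subsequence with $\|\eta\|=1$ and $\mathcal C_t(\eta,\cdot)\to0$.

Cut off $G_t$ smoothly to obtain a kernel $G_t^\eps$ that vanishes near $0$ and equals $G_t$ for $|x|\ge c\eps$. We can arrange that $|G_t^\eps|\le C(\eps+|x|)^{-1}$ and $|\nabla G_t^\eps|\le C(\eps+|x|)^{-2}$ on bounded sets. Let $W^N(x)=s\sum_jG_t^\eps(x-z_j)q_j$. By Proposition \ref{prop:dimer},
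\begin{equation}\label{etaW}
s\sum_i\|\eta_i-W^N(z_i)\psi_*\|^2\to0,\qquad s\sum_i|q_i-\tilde g^0W^N(z_i)|^2\to0 .
\end{equation}
For $x,x'\in\overline\Omega$ and $h=|x-x'|$, we have
$$
s\sum_j|G_t^\eps(x-z_j)|^2\le C,\qquad s\sum_j|G_t^\eps(x-z_j)-G_t^\eps(x'-z_j)|^2\le Ch .
$$
To see the second bound, use the gradient estimate for all $j$ if $h\le\eps$. If $h>\eps$, use it for $|x-z_j|>2h$, and use the size estimate for the remaining terms.

By the Cauchy--Schwarz inequality, $W^N$ is bounded in $C^{1/2}(\overline\Omega)$. So a subsequence converges uniformly to some $W$. The terms with $|x-z_j|<h$ contribute $O((h+\eps)^{1/2})$ to $W^N(x)$. We can therefore pass to the limit in the definition of $W^N$, using \eqref{etaW}, and find that $W$ solves \eqref{monoeq}. Hence $W=0$, and \eqref{etaW} contradicts $\|\eta\|=1$.

For $t=\sqrt{-1}$, a solution of \eqref{monoeq} extends to an outgoing solution of $(\Delta+k_0^2-\tilde g^0V)W=0$ in $\R^3$. It vanishes by Rellich's lemma and unique continuation \cite{CK}.
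\end{proof}

The following stability estimate takes the place of a uniform bound on $\Lcal_a^{-1}$.

\begin{theorem}\label{thm:stab}
Let Assumptions \ref{as:freq} and \ref{as:sep} hold, and fix $a_0\in\R$, $r>0$ and $0<\beta<1$. For large $N$, the operator $\Lcal_a$ is invertible for all $a\in\overline{\D_{2r}^+}$. For all bounded holomorphic maps $F,F':\D_{2r}\to\X^*$,
\begin{equation}\label{stab}
\Nb\big(\la\Lcal_a^{-1}F(a),F'(a)\ra\big)\le C\Big(\sup_{\D_{2r}}\|F\|_*\,\sup_{\D_{2r}}\|F'\|_*\Big)^\beta .
\end{equation}
\end{theorem}

\begin{proof}
Step 1. The off-diagonal blocks of $\Lcal_a$ are compact, and the diagonal blocks are rescaled copies of $L=L_0+O(s)$. So $\Lcal_a$ is Fredholm of index zero. By \eqref{Spos} and Lemma \ref{lem:Q}, for $\Im a\ge0$,
\begin{equation}\label{Lpos}
\Im\la\Lcal_a\psi,\bar\psi\ra\ge\Im\la Q_N^{-1}\psi,\bar\psi\ra\ge0 .
\end{equation}
If $\Lcal_a\psi=0$, then equality holds in \eqref{Spos}. Hence $Q_N^{-1}\psi=\Scal^k_{D^N}[\psi]=0$ on $\p D^N$, and $\psi=0$. Thus $\Lcal_a$ is invertible, and its inverse is holomorphic near $\overline{\D_{2r}^+}$.

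Step 2. We bound the inverse at $a=a_0+ir$. Let $\Lcal_a\psi=F$. By \eqref{Lpos} and \eqref{Qform},
$$
\Im b(a)\,\|p\|^2\le\|F\|_*\|\psi\|+Cs\|\psi\|^2,
$$
and $\Im b(a)$ is a positive constant. Every subsequence of the measures $s\sum_j\delta_{z_j}$ has a weakly convergent subsequence, whose limit has a bounded density by Assumption \ref{as:sep}. So Lemma \ref{lem:mono} shows that $\mathcal C_{\sqrt{-1}}$ is uniformly invertible for large $N$. Testing \eqref{point} with $p'=0$ then gives
$$
\|\eta\|\le C\big(\|F\|_*+\|p\|+\eps^2\|\psi\|\big).
$$
The last two inequalities imply $\|\psi\|\le C\|F\|_*$ for large $N$.

Step 3. For constant $F$, the function $-\la\Lcal_a^{-1}F,\bar F\ra$ has nonnegative imaginary part, by \eqref{Lpos}. Lemma \ref{lem:kol} and Step 2 give \eqref{stab} with $F'=\bar F$. Polarization gives it for all constant $F$ and $F'$.

In general, write $F(a)=\sum_m(a-a_0)^mF_m$, where $\|F_m\|_*\le(2r)^{-m}\sup\|F\|_*$, and likewise for $F'$. The left side of \eqref{stab} is at most
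$$
\sum_{m,m'}r^{(m+m')\beta}\,\Nb\big(\la\Lcal_a^{-1}F_m,F'_{m'}\ra\big)\le C\big(\sup\|F\|_*\sup\|F'\|_*\big)^\beta\sum_{m,m'}2^{-(m+m')\beta}.\qedhere
$$
\end{proof}

\section{Homogenization theory}\label{sec:homo}

We now fix the local arrangement.

\begin{asump}\label{as:per}
Distinct points $y_1,\dots,y_n\in[0,1)^3$ and unit vectors $d_1,\dots,d_n$ are given. A dimer with orientation $d_l$ is placed at each point of $\Omega_\eps\cap\eps(\Z^3+y_l)$, for $l=1,\dots,n$. The total number of dimers is $N$, and $s=\Lambda/N$.
\end{asump}

Assumption \ref{as:sep} then holds. Moreover, $s=\tau\eps^3(1+O(\eps))$, where $\tau=\Lambda/(n|\Omega|)$.

\subsection{The homogenized equations}

Let $K(x)=\nabla^2G(x,0)=(I-3xx^T/|x|^2)/(4\pi|x|^3)$. This kernel is even and has mean zero on spheres centered at $0$. Define the lattice sums
$$
\Sigma(y)=\lim_{R\to\infty}\ \sum_{x\in\Z^3+y,\ 0<|x|<R}K(x).
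$$
The existence of the limit is part of the next lemma. For $x\in\Omega_\eps$ put
$$
e(x)=\eps|\log\eps|+\frac{\eps}{\dist(x,\p\Omega)} .
$$
Since $O(\eps^{-2})$ sites lie in each layer of thickness $\eps$ along $\p\Omega$,
\begin{equation}\label{esum}
s\sum_je(z_j)\le C\eps|\log\eps|,\qquad s\sum_je(z_j)^2\le C\eps .
\end{equation}

\begin{lemma}\label{lem:sum}
Fix $y,y'\in\R^3$ and let $h\in\{\eps,2\eps\}$. Let $x\in\Omega_\eps\cap h(\Z^3+y)$ and $Z=\Omega_\eps\cap h(\Z^3+y')\setminus\{x\}$. For every Lipschitz function $\phi$ on $\overline\Omega$,
\begin{align*}
h^3\sum_{z\in Z}\p^\alpha G(x-z)\phi(z)&=\int_\Omega\p^\alpha G(x-z)\phi(z)\,dz+O(e(x))\|\phi\|_{\rm Lip},\qquad|\alpha|\le1,\\
h^3\sum_{z\in Z}\nabla^2G(x-z)\phi(z)&=\pv\int_\Omega\nabla^2G(x-z)\phi(z)\,dz+\Sigma(y-y')\phi(x)+O(e(x))\|\phi\|_{\rm Lip}.
\end{align*}
\end{lemma}

\begin{proof}
Tile $\R^3$ by the cubes $Y_m=x+h(m+[-\frac12,\frac12)^3)$, $m\in\Z^3$. Each contains exactly one point $\zeta_m$ of $h(\Z^3+y')$. Call $Y_m$ good if $Y_m\subset\Omega_\eps$. The other cubes that meet $\Omega$ lie in a layer $T$ of width $O(\eps)$ around $\p\Omega$. We have $|T\cap B(x,\varrho)|\le C\eps\varrho^2$ for $\varrho\ge\eps$, and so
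\begin{equation}\label{layer}
\int_T\frac{dz}{(\eps+|x-z|)^2}\le C\eps|\log\eps|,\qquad\int_T\frac{dz}{(\eps+|x-z|)^3}\le\frac{C\eps}{\dist(x,\p\Omega)} .
\end{equation}

Step 1. Suppose that $|\Theta(z)|\le|x-z|^{-2}$ and $|\nabla\Theta(z)|\le|x-z|^{-3}$ on $\Omega$. We compare $h^3\sum_Z\Theta$ with $\int_\Omega\Theta$, cube by cube. The cubes with $|m|<2$ contribute $O(\eps)$. Any other good cube contributes $O(\eps|m|^{-3})$, and $|m|\le C/\eps$. The remaining cubes are controlled by \eqref{layer}. The total error is $O(\eps|\log\eps|)$.

Up to a factor $C\|\phi\|_{\rm Lip}$, this applies to $\Theta=\p^\alpha G(x-\cdot)\phi$ for $|\alpha|\le1$. It also applies to $\Theta=\nabla^2G(x-\cdot)\phi-K(x-\cdot)\phi(x)$. It remains to treat the kernel $K$ with $\phi=1$.

Step 2. Let
$$
\kappa_m=h^3K(x-\zeta_m)-\pv\int_{Y_m}K(x-z)\,dz,
$$
where the first term is omitted if $\zeta_m=x$. By homogeneity, $\kappa_m$ is independent of $h$ and $x$, and $|\kappa_m|\le C(1+|m|)^{-4}$. The principal value of the integral of $K$ over a ball centered at $0$ vanishes. The integral of $|K|$ over a shell of radius $R$ and bounded thickness is $O(1/R)$. It follows that $\Sigma(y-y')$ exists and equals $\sum_m\kappa_m$.

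Each good cube contributes $\kappa_m$ to the difference between the sum and the integral. The other indices satisfy $1+|m|\ge c\dist(x,\p\Omega)/\eps$, so their $\kappa_m$ add up to $O(e(x))$. Finally, a cube that is not good contributes $O((1+|m|)^{-3})$ to the sum and to the integral. For $m=0$ this uses $B(x,\eps)\subset\Omega$ and the mean zero property. By \eqref{layer}, these contributions add up to $O(e(x))$.
\end{proof}

Let $\mathbf d$ be the $3\times n$ matrix with columns $d_1,\dots,d_n$. Define a real symmetric $n\times n$ matrix $\Gamma$ and a normalized detuning $\lambda$ by
$$
\Gamma_{lm}=d_l\cdot\Big(\frac13I-\Sigma(y_l-y_m)\Big)d_m,\qquad\lambda=\lambda(a)=\frac{b(a)}{\tau}.
$$
The effective coefficients are
\begin{equation}\label{M}
M_1=I+\mathbf d\,(\lambda I-\Gamma)^{-1}\mathbf d^T,\qquad M_2=k_0^2-\frac{\Lambda\tilde g^0}{|\Omega|},
\end{equation}
and the effective problem is
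\begin{equation}\label{eff}
\begin{cases}
\nabla\cdot M_1\nabla u+M_2u=0\ \text{ in }\Omega,\qquad(\Delta+k_0^2)u=0\ \text{ in }\R^3\setminus\overline\Omega,\\
u|_+=u|_-,\qquad\p_\nu u|_+=\nu\cdot M_1\nabla u|_-\ \text{ on }\p\Omega,\\
u-e^{ik_0\theta\cdot x}\text{ is outgoing.}
\end{cases}
\end{equation}
We call $a\in\R$ \emph{admissible} if $\lambda(a)$ is not an eigenvalue of $\Gamma$ and one of the following holds:
$$
M_1>0,\qquad-I<M_1<0,\qquad M_1<-I .
$$
The exclusion of $-I$ is the usual one for sign-changing transmission problems \cite{CS,Nguyen}.

Let $\Ncal_{\rm ext}$ be the outgoing Dirichlet-to-Neumann map of $\Delta+k_0^2$ in the exterior of $\Omega$. Define
$$
\Tcal_a:H^4(\Omega)\to H^2(\Omega)\times H^{5/2}(\p\Omega),\qquad
\Tcal_aw=\big(\nabla\cdot M_1\nabla w+M_2w,\ \nu\cdot M_1\nabla w-\Ncal_{\rm ext}w\big).
$$
Let $\Tcal^0$ be the same operator with $(I,k_0^2)$ in place of $(M_1,M_2)$.

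\begin{lemma}\label{lem:eff}
If $a_0$ is admissible, then $\Tcal_a$ has a bounded holomorphic inverse in a complex neighborhood of $a_0$.
\end{lemma}

\begin{proof}
It suffices to invert $\Tcal_{a_0}$. Since $M_1$ is definite, $w\mapsto(\nabla\cdot M_1\nabla w,w|_{\p\Omega})$ is an isomorphism onto $H^2(\Omega)\times H^{7/2}(\p\Omega)$. In these coordinates $\Tcal_{a_0}$ is triangular, up to the compact term $M_2w$. Its diagonal entries are $I$ and $\Ncal_{M_1}-\Ncal_{\rm ext}$, where $\Ncal_{M_1}$ is the conormal Dirichlet-to-Neumann map of $\nabla\cdot M_1\nabla$.

Both maps are classical pseudodifferential operators of order one \cite[Chapters 7 and 9]{Taylor}. At a tangent vector $\xi$, their difference has principal symbol
$$
\pm\sqrt{(M_1\nu\cdot\nu)(M_1\xi\cdot\xi)-(M_1\nu\cdot\xi)^2}+|\xi|,
$$
where the sign is that of $M_1$. The square root exceeds $|\xi|$ if $M_1<-I$, and is less than $|\xi|$ if $-I<M_1<0$. In all three cases the symbol is real and elliptic. So $\Tcal_{a_0}$ is Fredholm of index zero.

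Suppose $\Tcal_{a_0}w=0$. As the coefficients are real, Green's formula gives $\Im\la\Ncal_{\rm ext}w,\bar w\ra=0$. By Rellich's lemma, the outgoing extension of $w$ vanishes, so $w$ has zero Cauchy data. Its extension by zero is a compactly supported solution of a constant coefficient equation, and hence is zero.
\end{proof}

For $f,g\in H^4(\Omega)\subset C^2(\overline\Omega)$ and $a$ in this neighborhood, set
$$
w=\Tcal_a^{-1}\Tcal^0f,\qquad\sigma=n\tau\tilde g^0w,\qquad\Pcal=(M_1-I)\nabla w,\qquad
\mathfrak t_a(f,g)=\int_\Omega(\sigma g+\Pcal\cdot\nabla g).
$$
Extend $w-f$ to the exterior as the outgoing solution with the same trace. The equation $\Tcal_aw=\Tcal^0f$ says that this extension satisfies $(\Delta+k_0^2)(w-f)=1_\Omega\sigma-\nabla\cdot(1_\Omega\Pcal)$ in $\R^3$. Therefore, for $x\in\Omega$,
\begin{align}
(w-f)(x)&=\int_\Omega\big(G(x-z)\sigma(z)-\nabla G(x-z)\cdot\Pcal(z)\big)dz,\label{LS1}\\
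\nabla(w-f)(x)&=\int_\Omega\nabla G(x-z)\sigma(z)\,dz-\pv\int_\Omega\nabla^2G(x-z)\Pcal(z)\,dz-\frac13\Pcal(x).\label{LS2}
\end{align}
The choice $f=e^{ik_0\theta\cdot x}$ gives the unique solution $u$ of \eqref{eff} that is $H^4$ in $\Omega$. Its scattered field is the right side of \eqref{LS1}, for all $x\in\R^3$.

\subsection{Convergence of the field}

Let $A_N(\hat x,\theta)$ and $A(\hat x,\theta)$ be the far field patterns of $u^N$ and $u$. Fix a ball $B\supset\overline\Omega$ and a compact set $\mathcal K\subset\R^3\setminus\overline\Omega$. We measure the error by
$$
E_N(a)=\sup_{\theta\in S^2}\Big(\|A_N-A\|_{L^\infty(S^2)}+\|u^N-u\|_{L^\infty(\mathcal K)}+\|u^N-u\|_{H^{-8}(B)}\Big).
$$
The last term expresses weak convergence inside the cluster.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:freq} and \ref{as:per} hold, and let $J\subset\R$ be a compact interval of admissible detunings. For every $0<\beta<1$ there is $C$ such that, for all small $\eps$,
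\begin{equation}\label{main1}
\Big(\int_JE_N(a)^\beta da\Big)^{1/\beta}\le C\eps|\log\eps| .
\end{equation}
Moreover, there are $C$ and $\gamma_0>0$ such that, for all small $\eps$,
\begin{equation}\label{main2}
E_N(a+i\gamma)\le\frac{C\eps|\log\eps|}{\gamma}\qquad\text{for all }a\in J,\ 0<\gamma\le\gamma_0 .
\end{equation}
\end{theorem}

\begin{proof}
By H\"older's inequality we may assume $\beta>3/4$. Take $a_0\in J$, and choose $r$ so that Lemma \ref{lem:eff} applies near $\overline{\D_{2r}}$. By compactness of $J$, it suffices to prove that $\Nb(E_N)\le C(\eps|\log\eps|)^\beta$.

Step 1. We construct an approximate solution of $\Lcal_a\psi=f$. Let $\|f\|_{H^4(\Omega)}\le1$ and $a\in\D_{2r}$, and let $w,\sigma,\Pcal$ be as above. Put
$$
\pi(x)=(\lambda I-\Gamma)^{-1}\mathbf d^T\nabla w(x)\in\C^n,\qquad\text{so that}\quad\Pcal=\sum_m\pi_md_m .
$$
The functions $w$ and $\pi$ are uniformly Lipschitz. Let $\Psi_f\in\X$ have coordinates
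$$
\eta_j=w(z_j)\psi_*,\qquad p_j=\tau^{-1}\pi_l(z_j)\qquad\text{for }z_j\in\eps(\Z^3+y_l).
$$
Then $q_j=\tilde g^0w(z_j)$ and $\la L_0\eta_j,\eta_j'\ra=w(z_j)q_j'$.

Let $z_i\in\eps(\Z^3+y_l)$. Apply Lemma \ref{lem:sum} to each of the $n$ sublattices, and compare with \eqref{LS1} and \eqref{LS2}. The sums in that lemma are $O(|\log\eps|)$, so replacing $s$ by $\tau\eps^3$ costs $O(\eps|\log\eps|)$. We obtain, with all functions evaluated at $z_i$,
\begin{align*}
U_i&=w-f+O(e),\\
\nabla U_i&=\nabla(w-f)+\frac13\Pcal-\sum_m\Sigma(y_l-y_m)d_m\pi_m+O(e).
\end{align*}
By the definitions of $\Gamma$ and $\pi$,
$$
d_l\cdot\nabla(f+U_i)=d_l\cdot\nabla w+(\Gamma\pi)_l+O(e)=\lambda\pi_l+O(e)=b(a)p_i+O(e).
$$

Step 2. The residual $F_f(a)=f-\Lcal_a\Psi_f$ is holomorphic in $\D_{2r}$. By Step 1 and Proposition \ref{prop:point},
$$
|\la F_f,\psi'\ra|\le Cs\sum_ie(z_i)|X_i'|+C\eps^2\|\psi'\| .
$$
If $\|g\|_{H^4(\Omega)}\le1$, the coordinates of $\Psi_g$ are uniformly bounded. So \eqref{esum} gives
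\begin{equation}\label{res}
\|F_f\|_*\le C\eps^{1/2},\qquad|\la F_f,\Psi_g\ra|\le C\eps|\log\eps| .
\end{equation}
By \eqref{test} and a Riemann sum, we also have $\la\Psi_f,g\ra=\mathfrak t_a(f,g)+O(\eps)$.

Step 3. Let $\Ecal_a(f,g)=\la\Lcal_a^{-1}f,g\ra-\mathfrak t_a(f,g)$. Since $\Lcal_a$ is symmetric,
$$
\la\Lcal_a^{-1}f,g\ra=\la\Psi_f,g\ra+\la F_f,\Psi_g\ra+\la\Lcal_a^{-1}F_f,F_g\ra .
$$
We apply Theorem \ref{thm:stab} to the last term and use \eqref{res}. By homogeneity, for all $f$ and $g$,
\begin{equation}\label{Efg}
\Nb\big(\Ecal_a(f,g)\big)\le C\big(\eps|\log\eps|\,\|f\|_{H^4}\|g\|_{H^4}\big)^\beta .
\end{equation}

A second form accounts for the gas inside the bubbles. For $\psi\in\X$, let $w_b[\psi]$ and $w[\psi]$ solve the Helmholtz equations in $D^N$ with wavenumbers $k_b$ and $k$ and boundary value $Q_N^{-1}\psi$. Define a holomorphic family $F_g'(a)\in\X^*$ by
$$
\la F_g',\psi\ra=\int_{D^N}(w_b[\psi]-w[\psi])\,g .
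$$
The rescaled boundary value on the $j$th dimer has norm at most $Cs^{-1}|X_j|$, and the dimer has volume $2s^3$. Hence $\|F_g'\|_*\le Cs\|g\|_{L^\infty}$. Also $\|f\|_*\le C\|f\|_{H^4}$, by \eqref{test}. By Theorem \ref{thm:stab}, the form $\Ecal_a'(f,g)=\la\Lcal_a^{-1}f,F_g'\ra$ satisfies \eqref{Efg} as well.

Step 4. We make these bounds uniform in $f$ and $g$. Let $\Ecal_N(a)$ be the supremum of $|\Ecal_a(f,g)|+|\Ecal_a'(f,g)|$ over $f,g$ in the unit ball of $H^8(\Omega)$. Extend $f$ and $g$ periodically to a cube containing $\overline\Omega$, and expand them in the Fourier modes $f_m$, $m\in\Z^3$. The coefficients are $O((1+|m|)^{-8})$, while $\|f_m\|_{H^4}\le C(1+|m|)^4$. By \eqref{Efg} and the subadditivity of $\Nb$,
$$
\Nb(\Ecal_N)\le C(\eps|\log\eps|)^\beta\Big(\sum_{m\in\Z^3}(1+|m|)^{-4\beta}\Big)^2\le C(\eps|\log\eps|)^\beta,
$$
because $4\beta>3$.

Finally, take $f=u^{in}$. For $x\in\mathcal K$ and $g\in H_0^8(B)$, we have
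\begin{align*}
A_N(\hat x,\theta)&=-\frac1{4\pi}\la\Lcal_a^{-1}f,e^{-ik\hat x\cdot}\ra,\qquad(u^N-f)(x)=\la\Lcal_a^{-1}f,G(x-\cdot,k)\ra,\\
\int_B(u^N-f)g&=\la\Lcal_a^{-1}f,G(\cdot,k)*g\ra+\Ecal_a'(f,g).
\end{align*}
The same three quantities for $u$ are obtained by replacing $\la\Lcal_a^{-1}\cdot,\cdot\ra$ by $\mathfrak t_a$, replacing $k$ by $k_0$, and dropping $\Ecal_a'$. For $\|g\|_{H^8}\le1$, all the arguments are bounded in $H^8(\Omega)$ and Lipschitz in $k$. Hence $E_N\le C(\Ecal_N+s^2)$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:ae}
Let $J$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] If $\alpha,\alpha'>0$ and $\alpha+\alpha'<1$, then $E_N(a)\le\eps^\alpha$ for all $a\in J$ outside a set of measure $O(\eps^{\alpha'})$.
\item[(ii)] If $\sum_m\eps_m^\alpha<\infty$ for some $\alpha\in(0,1)$, then $E_N(a)\to0$ along the sequence $(\eps_m)$ for almost every $a\in J$.
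\item[(iii)] If $\gamma\to0$ and $\gamma/(\eps|\log\eps|)\to\infty$, then the field at $a+i\gamma$ converges to the lossless effective field at $a$, uniformly for $a\in J$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from \eqref{main1} and Chebyshev's inequality, with $\beta(1-\alpha)>\alpha'$. For (ii), sum the $\beta$th power of \eqref{main1} over $m$, with $\beta>\alpha$. Part (iii) follows from \eqref{main2} and Lemma \ref{lem:eff}.
\end{proof}

\subsection{A double-negative medium}

Consider three mutually orthogonal dimers per cell, placed on one line:
\begin{equation}\label{motif}
n=3,\qquad y_l=\frac{l-1}{3}\,e_1,\qquad d_l=e_l\qquad(l=1,2,3).
\end{equation}

\begin{theorem}\label{thm:neg}
For the arrangement \eqref{motif},
$$
M_1=\frac{3\lambda+2}{3\lambda-1}\,I,\qquad\lambda=\frac{12\,C_-|\Omega|}{\omega_0P^2\Lambda}(a-a_*).
$$
Every real $a$ with $\lambda\notin\{-\frac23,-\frac16,\frac13\}$ is admissible. If $\Lambda>k_0^2|\Omega|/\tilde g^0$ and $-\frac23<\lambda<\frac13$, then the effective mass density and bulk modulus,
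$$
\rho_{\rm eff}=\rho\,\frac{3\lambda-1}{3\lambda+2},\qquad\kappa_{\rm eff}=\kappa\,\frac{k_0^2}{k_0^2-\Lambda\tilde g^0/|\Omega|},
$$
are both negative.
\end{theorem}

\begin{proof}
By cubic symmetry, $\Sigma(0)$ is a multiple of the identity. It is also traceless, so $\Sigma(0)=0$. For $l\ne m$, the entry $K_{lm}$ is odd under at least one of the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. Both reflections preserve $\Z^3+y_l-y_m$, so $e_l\cdot\Sigma(y_l-y_m)e_m=0$. Hence $\Gamma=\frac13I$ and $\mathbf d=I$. The statements now follow from \eqref{consts} and \eqref{M}; note that $M_1=-I$ exactly when $\lambda=-\frac16$.
\end{proof}

Across this band $M_1$ decreases from $0$ to $-\infty$. The effective wavenumber therefore decreases as the frequency increases, so the group and phase velocities have opposite directions.

\section{Illustrations}\label{sec:ill}

\subsection{Dependence on the local arrangement}

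The formal coefficient of \cite{source} is $I-\Lambda\tilde g^1\tilde B$. It depends on the configuration only through the limiting density $\tilde B$ of $N^{-1}\sum_jd_j^N(d_j^N)^T\delta_{z_j}$. Under Assumption \ref{as:per} we have $\tilde B=\mathbf d\mathbf d^T/(n|\Omega|)$, and the formal coefficient equals $I+\lambda^{-1}\mathbf d\mathbf d^T$. For \eqref{motif} it is negative for $-1<\lambda<0$. It thus has the wrong sign on $(-1,-\frac23)$ and on $(0,\frac13)$.

This difference affects the field. Suppose that $u$ solves \eqref{eff} for two matrices $M_1$ and $M_1'$ with definite difference, and the same $M_2\neq0$. Then $\nabla\cdot(M_1-M_1')\nabla u=0$ in $\Omega$ with zero conormal derivative. So $u$ is constant in $\Omega$, and the constant is zero because $M_2\ne0$. By unique continuation $u$ vanishes outside $\Omega$ as well, which is impossible since a plane wave is not outgoing.

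In fact, no formula involving only the macroscopic densities can be correct.

\begin{prop}\label{prop:nogo}
Fix $\Lambda>k_0^2|\Omega|/\tilde g^0$, and a compact interval $J$ of admissible detunings in the double-negative band of \eqref{motif}. There is a periodic arrangement with the same $\Lambda$, and the same limiting distribution of positions and orientations, for which $M_1>0$ on $J$. The two arrangements have different effective fields at every $a\in J$.
\end{prop}

\begin{proof}
Add to \eqref{motif} the three dimers $y_{l+3}=y_l+te_l$, $d_{l+3}=e_l$, where $t>0$ is small. In both arrangements the positions are uniformly distributed and each orientation $e_l$ has frequency $1/3$.

Step 2 of the proof of Lemma \ref{lem:sum} shows that $\Sigma(y)=K(y)+O(1)$ as $y\to0$, and that $\Sigma$ is bounded away from $\Z^3$. Therefore
$$
\Gamma=\frac1{2\pi t^3}\begin{pmatrix}0&I\\I&0\end{pmatrix}+O(1).
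$$
Hence $M_1=I+O(t^3)$ uniformly on $J$. The last claim follows from the argument preceding the proposition.
\end{proof}

\subsection{Microscopic resonances}

We finally show that the exceptional set in Corollary \ref{cor:ae}(i) cannot be removed. For \eqref{motif}, the detuning $a_*$ is admissible and gives $M_1=-2I$.

\begin{theorem}\label{thm:sharp}
For the arrangement \eqref{motif} and any $\Lambda>0$, there are real detunings $a_N=a_*+O(\eps^{1/2})$ such that $\liminf_{\eps\to0}E_N(a_N)>0$.
\end{theorem}

\begin{proof}
Step 1. We construct an approximate mode. Let $\psi^\sharp$ have coordinates $\eta=0$ and $p=p^\sharp$, where $p_j^\sharp=(-1)^{m_1+m_2+m_3}$ if $z_j=\eps m$ with $m\in\Z^3$, and $p_j^\sharp=0$ otherwise. Then $\|\psi^\sharp\|$ is comparable to $1$.

Split $\eps\Z^3$ into eight lattices of spacing $2\eps$, and apply Lemma \ref{lem:sum} with $\phi=1$ to each. Four lattices carry each sign, so the integrals cancel. Hence $U_i(z_i)=O(e(z_i))$. For $z_i\in\eps(\Z^3+y_l)$, the quantity $e_l\cdot\nabla U_i(z_i)$ equals, up to $O(e(z_i))$,
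$$
\pm\tau\lim_{R\to\infty}\sum_{0<|y_l-m|<R}(-1)^{m_1+m_2+m_3}K_{l1}(y_l-m).
$$
For $l=2,3$ this vanishes by the reflection $m_l\mapsto-m_l$. For $l=1$ it vanishes because the signs are invariant under permutations of the coordinates and $K$ is traceless. Since $b(a_*)=0$, \eqref{point} and \eqref{esum} give
\begin{equation}\label{quasi}
\|\Lcal_{a_*}\psi^\sharp\|_*\le C\eps^{1/2}.
\end{equation}

Step 2. Let $a$ be real. Define $\Phi:L^2(S^2)\to\X^*$ and its adjoint by
$$
\Phi g=\frac{\sqrt k}{4\pi}\int_{S^2}e^{ik\theta\cdot x}g(\theta)\,d\theta,\qquad(\Phi^*\psi)(\theta)=\frac{\sqrt k}{4\pi}\la\psi,e^{-ik\theta\cdot x}\ra .
$$
The kernel of $\Phi\Phi^*$ is $-\Im G(x-y,k)$. So $\Lcal_a=\mathcal H_a+i\Phi\Phi^*$, where both $\mathcal H_a$ and $\Phi\Phi^*$ are real and symmetric. For $t\in\R$ put $\Lcal_a^t=\mathcal H_a+t\Phi\Phi^*$. Taking real and imaginary parts shows that \eqref{point} holds for $\Lcal_a^t$, with $G_t$ in place of $G$. Since $\psi^\sharp$ is real, \eqref{quasi} also holds for $\Lcal_{a_*}^t$.

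Regard the far field patterns as integral operators $A_N(a)$ and $A(a)$ on $L^2(S^2)$. We fix $t\in\R$ such that
\begin{itemize}
\item[(a)] equation \eqref{monoeq}, with $V=\Lambda1_\Omega/|\Omega|$, has only the zero solution;
\item[(b)] $4\pi/(k_0(t-i))$ is not in the spectrum of the compact operator $A(a_*)$.
\end{itemize}
Condition (a) holds at $t=i$, so by the analytic Fredholm theorem it fails only on a discrete set. Condition (b) excludes countably many values. Hence such a $t$ exists.

Step 3. By (a) and Lemma \ref{lem:mono}, the $\eta$-block of $\Lcal_a^t$ is uniformly invertible. Eliminating $\eta$ leaves a real symmetric $N\times N$ matrix $Z_a$, acting on $p$ and continuous in $a$. The blocks coupling $p$ with $\eta$ are bounded, so \eqref{point} and \eqref{quasi} give
$$
Z_a=Z_{a_*}+b(a)I+O(\eps^2),\qquad\|Z_{a_*}p^\sharp\|\le C\eps^{1/2}.
$$
Thus one of the ordered eigenvalues of $Z_a$ equals $b(a)+O(\eps^{1/2})$. By continuity it vanishes at some real $a_N=a_*+O(\eps^{1/2})$. Hence there is $\psi\ne0$ with $\Lcal_{a_N}^t\psi=0$, that is,
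$$
\Lcal_{a_N}\psi=(i-t)\Phi\Phi^*\psi .
$$

Step 4. Since $\Lcal_{a_N}$ is injective, $g=\Phi^*\psi$ is nonzero, and $g=(i-t)\Phi^*\Lcal_{a_N}^{-1}\Phi g$. The formula for $A_N$ in the proof of Theorem \ref{thm:main} gives $\Phi^*\Lcal_a^{-1}\Phi=-\frac{k}{4\pi}A_N(a)$. Therefore $4\pi/(k(t-i))$ is an eigenvalue of $A_N(a_N)$.

If $E_N(a_N)\to0$ along a subsequence, then $A_N(a_N)\to A(a_*)$ in operator norm. As $k\to k_0$, this contradicts (b).
\end{proof}

\end{document}
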